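\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Nc}{N^{\mathrm{com}}}
\newcommand{\Nu}{N^{\mathrm{unm}}}

\begin{document}

\title{The leading constant for uniform determinantal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boralevi, van Doornmalen, Draisma, Hochstenbach and Plestenjak showed that
the smallest uniform determinantal representation of the generic polynomial
of degree $d$ in $n$ variables has size $\Theta(d^{n/2})$ for fixed $n\ge2$.
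The gap between their constants grows exponentially with $n$. We reduce it
to a factor below $\sqrt{(n+1)/(n-1)}$, over every field. For representations
built on compression spaces we find the exact constant, and we show that
other singular matrix spaces do strictly better for every $n\ge3$. We also
determine the minimal size for $n=2$ and for $d=2$, and its order of growth
for every fixed degree.
\end{abstract}

\noindent\textbf{Key words.} Determinantal representation, space of singular
matrices, compression space, algebraic branching program.

\smallskip
\noindent\textbf{AMS subject classifications.} 14M12, 15A15, 13P15, 68Q17.

\section{Introduction and results}\label{sec:Intro}

Let $K$ be a field. The generic polynomial of degree $d$ in
$x=(x_1,\ldots,x_n)$ is
\[
p_{n,d}=\sum_{|\alpha|\le d}c_\alpha x^\alpha ,
\]
where the $D:=\binom{n+d}{n}$ coefficients $c_\alpha$ are variables. A
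\emph{uniform determinantal representation} is a square matrix with
determinant $p_{n,d}$ whose entries are affine-linear in $x$ and also
affine-linear in $c$. We write $N^*(n,d)$ for the least size of such a matrix.

Representations of individual polynomials are classical in \emph{algebraic
geometry} \cite{Dixon}, and their size is a basic measure in \emph{complexity
theory} \cite{KumarVolk,Valiant}. The uniform version comes from
\emph{scientific computing}, where it turns a polynomial system into an
eigenvalue problem without any preliminary computation \cite{PH}. It was
introduced by Boralevi, van Doornmalen, Draisma, Hochstenbach and Plestenjak
\cite{B}.

\begin{ex}\label{ex:Conic}
Expansion along the first row gives
\[
p_{2,2}=\det\begin{bmatrix}
x_1&-1&0\\
c_{00}&c_{10}+c_{20}x_1&-x_2\\
c_{01}+c_{02}x_2&c_{11}&1
\end{bmatrix}.
\]
At $c=0$ the matrix is singular for a visible reason: it has a $2\times2$
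block of zeros. \hfill$\clubsuit$
\end{ex}

The main result of \cite{B} is that
$C_1d^{n/2}\le N^*(n,d)\le C_2d^{n/2}$ for fixed $n\ge2$. As $d\to\infty$,
its proof gives $C_1=1/\sqrt{n\cdot n!}$ and, for even $n$, $C_2=2/(n/2)!$.
These differ by a factor larger than $2^{n/2}$. For odd $n$ no value of $C_2$
is given. The following problems are posed in \cite[\S9]{B}, and we know of
no later improvement of either constant.

\begin{que}
What are the optimal constants? Can one gain by using singular matrix spaces
that, unlike the one in Example~\ref{ex:Conic}, are not compression spaces?
\end{que}

Our main result determines the constants up to a factor that tends to $1$
with $n$.

\begin{thm}\label{thm:Main}
Over any field, $N^*(n,d)\ge2\sqrt{D/(n+1)}-1$ for all $n,d\ge1$. For fixed
$n\ge3$,
\[
\frac{2}{\sqrt{(n+1)\,n!}}\le\liminf_{d\to\infty}\frac{N^*(n,d)}{d^{n/2}}
\le\limsup_{d\to\infty}\frac{N^*(n,d)}{d^{n/2}}
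\le\frac{2}{\sqrt{(n-1)\,n!}}\sqrt{1-\frac1{4n(n-1)}}\,.
\]
If $n\to\infty$ and $d\ge n^9$, then $N^*(n,d)=(2+o(1))\sqrt{D/n}$.
\end{thm}

For two classes considered in \cite{B} we obtain the exact constant. Let
$\Nc(n,d)$ be the least size of a uniform representation whose value at $c=0$
represents a compression space; all upper bounds in \cite{B} come from this
class. Let $\Nu(n,d)$ be the least size of an \emph{unmixed} representation,
that is, one without terms $c_\alpha x_i$.

\begin{thm}\label{thm:Classes}
For fixed $n\ge3$,
\[
\lim_{d\to\infty}\frac{\Nc(n,d)}{d^{n/2}}=\frac2{\sqrt{(n-1)\,n!}}
\qquad\text{and}\qquad
\lim_{d\to\infty}\frac{\Nu(n,d)}{d^{n/2}}=\frac2{\sqrt{n!}}\,.
\]
\end{thm}

Together the two theorems answer the second question: for $n\ge3$ and large
$d$, \emph{no} uniform representation of minimal size comes from a compression
space. They do not decide whether $N^*(n,d)/d^{n/2}$ converges for $n\ge3$.
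Table~\ref{tab:Constants} compares the constants.

\begin{table}[ht]
\centering
\caption{Coefficients of $d^{n/2}$, rounded to four decimals.}
\label{tab:Constants}
\smallskip
{\footnotesize
\begin{tabular}{c|ccccc}\hline
$n$&lower, \cite{B}&lower, new&upper, new&compression, exact&upper, \cite{B}\\
\hline
3&0.2357&0.4082&0.5652&0.5774&--\\
4&0.1021&0.1826&0.2332&0.2357&1.0000\\
5&0.0408&0.0745&0.0907&0.0913&--\\
6&0.0152&0.0282&0.0332&0.0333&0.3333\\ \hline
\end{tabular}}
\end{table}

When one of the parameters is small, more can be said.

\begin{thm}\label{thm:Small}
For all $n,d\ge1$ we have $N^*(2,d)=2d-1$ and $N^*(n,2)=n+1$. For fixed
$d\ge1$ and $n\to\infty$ we have $N^*(n,d)=\Theta(n^{\lfloor d/2\rfloor})$.
\end{thm}

The three upper bounds here are from \cite{B}. That paper places $N^*(2,d)$ in
$[d,2d-1]$, computes $N^*(n,2)$ for $n=2,3$, conjectures $N^*(4,2)=5$, and
leaves a gap of order $\sqrt n$ for even $d$. Our lower bound for $n=2$ is an
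application of a recent argument of Sheshadri \cite{Sheshadri}.

Section~\ref{sec:Problem} fixes notation. In Section~\ref{sec:Singular} we
prove the lower bounds in Theorems~\ref{thm:Main} and~\ref{thm:Classes}.
Section~\ref{sec:First} gives a construction that is asymptotically optimal
among compression spaces, and Section~\ref{sec:Second} gives one that beats
it. Theorem~\ref{thm:Small} is proved in Section~\ref{sec:Small}, and
Section~\ref{sec:Outlook} lists what remains open.

\section{Problem formulation and kernel vectors}\label{sec:Problem}

We follow the notation of \cite{B}. Thus $F_d\subseteq K[x]$ is the space of
polynomials of degree at most $d$, of dimension $D$. Let $\Lambda$ be the span
of the monomials $1,x_i,c_\alpha,c_\alpha x_i$. For finite lists $S,T$ of
polynomials, $ST$ is the list of all $|S|\,|T|$ products. If one of the factors
is a vector space, the product means the span of the products.

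A uniform representation of size $N$ is a matrix $M\in\Lambda^{N\times N}$
with $\det M=p_{n,d}$. We write $M=M(c)=M_0+M_1(c)$, with $M_1$ linear in $c$.

\begin{de}
Write $M_0=B_0+\sum_ix_iB_i$. We say that $M_0$ represents a \emph{compression
space} if there is a subspace $T\subseteq K^N$ such that the vectors $t^TB_i$,
for $t\in T$ and $0\le i\le n$, span a space of dimension less than $\dim T$.
\end{de}

The next lemma is a factored form of \cite[Lemma 2.6]{B}.

\begin{lm}\label{lm:Kernel}
Let $M$ be a uniform representation of size $N$. Then $M_0$ has rank $N-1$ over
$K(x)$, and $\adj M_0=uv^T$ for nonzero $u,v\in K[x]^N$ with $M_0u=0$ and
$v^TM_0=0$. Moreover $p_{n,d}=v^TM_1u$. Hence $F_d\subseteq F_1UV$, where $U$
and $V$ are the spans of the entries of $u$ and $v$.
\end{lm}

\begin{proof}
The parts of $\det M$ of degree $0$ and $1$ in $c$ give $\det M_0=0$ and
$\operatorname{tr}(\adj(M_0)M_1)=p_{n,d}$. So $M_0$ has rank $N-1$ and its
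adjugate has rank one. A rank-one matrix over a unique factorisation domain is
a product $uv^T$. The remaining claims follow.
\end{proof}

\section{Spaces of singular matrices and lower bounds}\label{sec:Singular}

The lower bound in \cite{B} uses only the terms of $\det M$ of degree at most
one in $c$. We also use the vanishing of the higher terms, which says that
$M(c)$ is singular precisely on a hyperplane. Kernel vectors, and the linear
spaces on which they stay constant, are familiar tools in determinantal
complexity \cite{Ju,LMR}. Here they show that a fixed block, holding about a
quarter of the entries, already determines $c$.

\begin{prop}\label{prop:Block}
Let $M$ be a uniform representation of size $N$, and let $H\subseteq F_1$ be a
subspace containing the entries of $M_1(c)$ for all $c\in K^D$. Then there are
positive integers $a,b$ with $a+b=N+1$ and $D\le ab\dim H$.
\end{prop}

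\begin{proof}
After extending scalars we may assume that $K$ is infinite. Let $\Omega$ be an
algebraic closure of $K(x)$. For $c\in\Omega^D$ we have
$\det M(c)=p(c):=\sum_\alpha c_\alpha x^\alpha$, a nonzero linear form in $c$.
The variety
\[
I:=\{(c,[v])\in\Omega^D\times\PP^{N-1}(\Omega)\mid v^TM(c)=0\}
\]
projects onto the hyperplane $p=0$, so $\dim I\ge D-1$.

Let $Y_a$ be the constructible set of those $[v]$ in the image of $I$ for which
the $\Omega$-linear map $c\mapsto v^TM_1(c)$ has rank $a$. The fibre of $I$
over a point of $Y_a$ is an affine space of dimension $D-a$ inside the
hyperplane $p=0$. This has two consequences. First, $Y_0=\emptyset$ and
\begin{equation}\label{eq:Fibre}
[v]\in Y_a,\quad v^TM_1(c)=0\quad\Longrightarrow\quad p(c)=0,
\end{equation}
because such a $c$ is a difference of two points of the fibre. Second, for some
$a\in\{1,\ldots,N\}$ the set $Y_a$ is nonempty and $\dim Y_a+D-a\ge D-1$, that
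is, $\dim Y_a\ge a-1$. Fix this $a$ and put $b:=N+1-a$.

A general linear subspace of codimension $a-1$ in $\PP^{N-1}(\Omega)$ meets
$Y_a$. As $K$ is infinite, the subspaces defined over $K$ are Zariski dense in
the Grassmannian. So there are $t_1,\ldots,t_b\in K^N$ whose $\Omega$-span
contains a vector $v$ with $[v]\in Y_a$. Choose a set $J$ of $a$ column indices
such that projection to the coordinates in $J$ is injective on the
$a$-dimensional space $v^TM_1(\Omega^D)$.

It suffices to show that the $K$-linear map
\[
K^D\to H^{b\times a},\qquad
c\mapsto\bigl(t_i^TM_1(c)e_j\bigr)_{1\le i\le b,\ j\in J}
\]
is injective. If $c$ is in its kernel, then $v^TM_1(c)$ vanishes in the
coordinates $J$, and hence vanishes. By \eqref{eq:Fibre} we get
$\sum_\alpha c_\alpha x^\alpha=0$. Since the $c_\alpha$ lie in $K$, this forces
$c=0$.
\end{proof}

For compression spaces, two of the $n+1$ dimensions of $F_1$ are lost to
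relations. The argument extends the kernel count in \cite[\S\S4--5]{B}.

\begin{prop}\label{prop:Compression}
If $M$ is a uniform representation of size $N$ and $M_0$ represents a
compression space, then $D\le\frac14(n-1)(N+1)^2+N+1$.
\end{prop}

\begin{proof}
Take $u,v,U,V$ as in Lemma~\ref{lm:Kernel}, and put $a:=\dim U$ and
$b:=\dim V$. Let $T$ be as in the definition. The map $t\mapsto t^TM_0$ is not
injective on $T\otimes K(x)$, so $v\in T\otimes K(x)$ and $b\le\dim T$. Choose
a subspace $X\subseteq K^N$ of dimension $N+1-\dim T$ annihilated by all
$t^TB_i$. Each $B_i$ maps $X$ into the smaller space $T^\perp$, so
$u\in X\otimes K(x)$. Therefore $a+b\le N+1$.

Let $f$ be a column vector whose entries form a basis of $U$. Then $u=Gf$ for a
constant matrix $G$ of rank $a$, and the kernel of $M_0G$ over $K(x)$ is spanned
by $f$. Choosing $a-1$ rows of $M_0G$, we get $P\in F_1^{(a-1)\times a}$ of full
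rank with $Pf=0$. Likewise a basis $g$ of $V$ satisfies $Qg=0$ for some
$Q\in F_1^{(b-1)\times b}$ of full rank.

The surjection $F_1^{b\times a}\to F_1UV$, $L\mapsto g^TLf$, kills all matrices
$YP+Q^TZ$ with $Y\in K^{b\times(a-1)}$ and $Z\in K^{(b-1)\times a}$. Suppose
that $YP+Q^TZ=0$. Then $Q^TZf=0$, so $Zf=0$, so $Z=0$, and then $Y=0$. Hence
\[
D\le(n+1)ab-b(a-1)-a(b-1)=(n-1)ab+a+b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Main} and~\ref{thm:Classes}, lower bounds]
Proposition~\ref{prop:Block} gives $D\le\frac14(N+1)^2\dim H$. Take $H=F_1$ for
$N^*$ and $H=\langle1\rangle$ for $\Nu$. For $\Nc$ use
Proposition~\ref{prop:Compression}. Finally, $D\sim d^n/n!$ for fixed $n$.
\end{proof}

\section{A first construction}\label{sec:First}

Throughout this section and the next, $n\ge3$. As in \cite{B}, a set
$A\subseteq\ZZ_{\ge0}^n$ is \emph{connected to $0$} if it contains $0$ and each
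nonzero $\alpha\in A$ has some $\alpha-e_i\in A$.

We use \cite[Proposition 5.2]{B} in the following form. Let $A,B$ be finite sets
connected to $0$, and let $V,W$ be the spans of the corresponding monomials. If
$F_1VW\supseteq F_d$, then there is a uniform representation
\begin{equation}\label{eq:Standard}
\begin{bmatrix}M_V&0\\L&M_W^T\end{bmatrix}
\end{equation}
of size $|A|+|B|-1$. Here $L$ is a $|B|\times|A|$ block that is linear in $c$,
and the other blocks do not involve $c$. Thus $M_0$ represents a compression
space. If $VW\supseteq F_d$, then $L$ can be taken free of $x$, so that the
representation is unmixed.

We split exponents into quotients and remainders, in the manner of Paterson and
Stockmeyer \cite{PS}, but leave the first exponent unsplit. This makes it cheap
to connect the set of quotients to $0$. The remainders are thinned out by a
lattice, much as in \cite[Theorem 4.5]{B}.

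\begin{prop}\label{prop:Comb}
For $n\ge3$ and $d\ge n^2$ we have
$\Nc(n,d)\le2\exp(4n^2d^{-1/4})\sqrt{D/(n-1)}$. For fixed $n\ge3$ we have
$\Nu(n,d)\le(2+o(1))\sqrt D$.
\end{prop}

\begin{proof}
For a positive integer $m$ put
\[
Q:=\{0\}\times\{0,\ldots,m-1\}^{n-1},\qquad
A_d:=\{\alpha\mid|\alpha|\le d,\ m\text{ divides }\alpha_2,\ldots,\alpha_n\}.
\]
Every exponent vector of degree at most $d$ lies in $A_d+Q$. The set $A_d$ is a
union of segments parallel to $e_1$. For each nonzero $\alpha\in A_d$ with
$\alpha_1=0$, choose $i$ with $\alpha_i>0$ and adjoin
$\alpha-e_i,\ldots,\alpha-(m-1)e_i$. The resulting set $A$ is connected to $0$.
We added fewer than $m$ points per segment, so $|A|\le|A_{d+m}|$. The translates
of $Q$ by points of $A_{d+m}$ are disjoint and lie in degree at most $d+nm$.
Hence
\[
|A|\le m^{1-n}\binom{n+d+nm}{n}\le m^{1-n}D\exp(n^2m/d).
\]
For fixed $n$, the choice $m=\lceil D^{1/(2n-2)}\rceil=o(d)$ gives
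$|A|,|Q|\le(1+o(1))\sqrt D$. This proves the bound on $\Nu$.

Next put $\chi(\beta):=\sum_{i\ge3}(i-2)\beta_i$ and
\[
B:=\{\beta\in Q\mid\chi(\beta)\equiv0\bmod(n-1)\ \text{ or }\
\beta_2\cdots\beta_n=0\}.
\]
This set is connected to $0$: first lower $\beta_2$ to zero, then the other
coordinates. If $\beta\in Q\setminus B$, then $\chi(\beta)\equiv i-2$ for some
$i\in\{3,\ldots,n\}$, and $\beta-e_i\in B$. So \eqref{eq:Standard} applies to
$A$ and $B$. Since $\beta_3$ has coefficient $1$ in $\chi$,
\[
|B|\le m^{n-2}\Bigl\lceil\frac m{n-1}\Bigr\rceil+(n-1)m^{n-2}
\le\frac{m^{n-1}}{n-1}\Bigl(1+\frac{n^2}m\Bigr).
\]
Now take $m=\lceil\mu\rceil$ with $\mu:=((n-1)D)^{1/(2n-2)}$. Then
\[
|A|+|B|\le\bigl(\exp(n^2m/d)+\exp(2n^2/\mu)\bigr)\sqrt{D/(n-1)}.
\]
For $d\ge n^2$ we have $(d/n)^n\le(n-1)D\le(2d)^n$. This gives
$\mu\ge d^{1/4}$ and $m\le4d^{3/4}$, and the bound on $\Nc$ follows.
\end{proof}

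Combined with the lower bounds, this proves Theorem~\ref{thm:Classes} and the
last statement of Theorem~\ref{thm:Main}.

\section{A second construction}\label{sec:Second}

In \eqref{eq:Standard} the spaces $V$ and $W$ are generated by separate rows and
columns. We now let some rows and columns do both jobs. The following example
shows the mechanism.

\begin{ex}
With variables $y,z$ and coefficients $a,b$,
\[
\det\begin{bmatrix}
0&0&y&b\\
-z&1&0&0\\
-a&-z&1&0\\
az&0&-z&1
\end{bmatrix}=yz^2+ay+bz^3.
\]
The last three rows annihilate $(1,z,g,z^3)^T$, where $g=z^2+a$. The entry $g$
carries the coefficient $a$ to the first row. It is also the intermediate step
from $z$ to $z^3=zg-az$, where the unwanted term is subtracted again.
\hfill$\clubsuit$
\end{ex}

Computing through an occupied register and then cancelling its content is the
idea behind \cite{BenOrCleve} and catalytic computation \cite{Catalytic}. To
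apply it here we use the standard passage from branching programs to
determinants \cite{Valiant}.

\begin{de}
A \emph{program} of length $N$ is a list $g_1=1,g_2,\ldots,g_N$ in $K[x,c]$ with
$g_i=\sum_{j<i}\ell_{ij}g_j$ for $i\ge2$, where $\ell_{ij}\in\Lambda$. Its
\emph{outputs} are the sums $\sum_j\ell_jg_j$ with $\ell_j\in\Lambda$. A
\emph{connected list} is a program in which all $\ell_{ij}$ lie in $F_1$.
\end{de}

Every element of $K[x]$ occurs in some connected list. A sum of outputs of two
programs is an output of their concatenation.

\begin{lm}\label{lm:Program}
Let $G$ be a program of length $N$.
\begin{enumerate}
\item Every output of $G$ is the determinant of a matrix in $\Lambda^{N\times N}$.
\item If $v_1,\ldots,v_b$ is a connected list and $w_1,\ldots,w_b$ are outputs of
$G$, then $\sum_jv_jw_j$ is an output of a program of length $N+b-1$.
\end{enumerate}
\end{lm}

\begin{proof}
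For the first part, take $(\ell_1,\ldots,\ell_N)$ as the first row and
$e_i^T-\sum_{j<i}\ell_{ij}e_j^T$ as row $i\ge2$. Add $g_j$ times column $j$ to
the first column, for all $j\ge2$. That column becomes the output times $e_1$,
and the complementary block is unitriangular.

For the second part, write $v_i=\sum_{j<i}\lambda_{ij}v_j$ with
$\lambda_{ij}\in F_1$. Define $h_j:=w_j+\sum_{i>j}\lambda_{ij}h_i$ for
$j=b,\ldots,1$. Then $\sum_jv_jh_j=\sum_jv_jw_j+\sum_{i>1}v_ih_i$, so
$h_1=\sum_jv_jw_j$. Append $h_b,\ldots,h_2$ to $G$.
\end{proof}

From now on $z:=x_2$. The next proposition is the general form of the example;
$h$ is the number of entries that do two jobs.

\begin{prop}\label{prop:Share}
Let $U,V$ be connected lists, and let $U_1\subseteq U$ satisfy $zU_1\subseteq U$.
Let $u_1,\ldots,u_k$ be polynomials with $u_i=z^2u_i^-$ for some
$u_i^-\in U\cup\{u_1,\ldots,u_{i-1}\}$. Let $v_1,\ldots,v_l\in F_1V$, let
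$h\le\min(k,l)$, and put $f_0:=\sum_{i\le h}v_izu_i^-$. Then every element of
\[
f_0+\Lambda\,(U\cup\{u_1,\ldots,u_k\})\,V+\Lambda\,U_1\{v_1,\ldots,v_l\}
\]
is an output of a program of length at most $|U|+|V|+2k+l-h$.
\end{prop}

\begin{proof}
Write the element as $f_0+\sum_{v\in V}vw_v+\sum_{i\le l}v_iw_i$, with
$w_v\in\Lambda(U\cup\{u_1,\ldots,u_k\})$ and $w_i\in\Lambda U_1$. Put
$w_i':=w_i$ for $i\le h$ and $w_i':=0$ for $i>h$. Start from $U$, and for
$i=1,\ldots,k$ append
\[
g_i:=zu_i^-+w_i'\qquad\text{and}\qquad u_i=zg_i-zw_i'.
\]
The second step is allowed because $zw_i'\in\Lambda\,zU_1\subseteq\Lambda U$.
Then append $w_{h+1},\ldots,w_l$. This program has length $|U|+2k+l-h$, and our
element equals
\[
\sum_{v\in V}vw_v+\sum_{i\le h}v_ig_i+\sum_{i>h}v_iw_i.
\]
As $v_i\in F_1V$, this is a sum of members of $V$ times outputs. Apply
Lemma~\ref{lm:Program}(2).
\end{proof}

We next choose a pattern of products to which this applies, and then fill almost
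all of $F_d$ with multiples of the pattern. Put
\[
q:=x_1^2+x_3,\qquad R:=K[q,z^2],\qquad K':=K(q,z^2),\qquad
y^\gamma:=x_3^{\gamma_3}\cdots x_n^{\gamma_n}.
\]
The top-degree forms of the polynomials
\begin{equation}\label{eq:Basis}
q^iz^{2j}\cdot x_1^az^by^\gamma\qquad
(i,j\ge0,\ \ a,b\in\{0,1\},\ \ \gamma\in\ZZ_{\ge0}^{n-2})
\end{equation}
run exactly once through all monomials. So those of degree at most $d$ form a
basis of $F_d$, and the monomials $x_1^az^by^\gamma$ are linearly independent
over $K'$. Let $\mathcal B_s$ be the set of these monomials with all
$\gamma_i<s$. It has $4s^{n-2}$ elements.

Let $t:=x_3^3$. Split $1,t,\ldots,t^{r-1}$, where $r:=n(2n-3)+2(n-1)$, into two
lists $G_1\ni1$ and $G_2$. Let $H_1:=(1,t^r,\ldots,t^{(2n-2)r})$, and let $H_2$
be a sublist of $H_1$. We choose the sizes
\[
|G_1|=n(2n-3),\qquad|G_2|=2(n-1),\qquad|H_1|=2n-1,\qquad|H_2|=2.
\]
The pattern is the space
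\[
E:=F_1\{1,z\}G_1\{1,x_1\}H_1+F_1G_2\{1,x_1\}H_1+F_1\{1,z\}G_1\{x_1x_3\}H_2.
\]

\begin{lm}\label{lm:Rank}
Put $\theta:=4n(n-1)$. Then $\rho:=\dim_{K'}K'E$ equals $\theta(\theta-1)$.
\end{lm}

\begin{proof}
Since $x_1^2=q-x_3$, the space $K'F_1\{1,x_1\}$ has the basis
$\{1,x_2,\ldots,x_n\}\{1,x_1\}$, of size $2n$. Since $z^2\in K'$, the space
$K'F_1\{1,z\}\{1,x_1\}$ has the basis $\{1,z\}\{1,x_3,\ldots,x_n\}\{1,x_1\}$, of
size $4(n-1)$. Since $x_1\cdot x_1x_3=qx_3-x_3^2$, adding
$K'F_1\{1,z\}\{x_1x_3\}$ to the latter space adds the $2(n-1)$ basis elements
\[
\{1,z\}\cdot\bigl(\{x_3^2\}\cup\{x_1x_3x_i\mid3\le i\le n\}\bigr).
\]
All these monomials have degree at most $2$ in $x_3$, and the members of
$(G_1\cup G_2)H_1$ are distinct powers of $x_3^3$. So the contributions of
different members are independent, and
\begin{align*}
\rho&=4(n-1)|G_1||H_1|+2n|G_2||H_1|+2(n-1)|G_1||H_2|\\
&=4n(n-1)(4n^2-4n-1).\qedhere
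\end{align*}
\end{proof}

Monomial multiples of $E$ need not fit together without overlap, but general
polynomial multiples do. The proof uses the maximal-rank argument of Flanders
\cite{Flanders}.

\begin{lm}\label{lm:Fill}
For every $\epsilon>0$ there are an integer $s\ge1$, a nonzero $\delta\in R$ and
a finite list $\Phi$ in $K[x]$ such that
\[
\delta\mathcal B_s\subseteq R\,\Phi E\qquad\text{and}\qquad
|\Phi|\le(1+\epsilon)\,4s^{n-2}/\rho.
\]
\end{lm}

\begin{proof}
We work inside the field $K(x)$. Let $S$ be a $K'$-subspace with
$\dim S\le|\mathcal B_s|-\rho$. For $f\in K'\mathcal B_s$ let
$\phi_f:K'E\to K(x)/S$ be multiplication by $f$. We claim that some $\phi_f$ is
injective.

Take $\phi_f$ of maximal rank, and suppose that $0\ne w\in\ker\phi_f$. Choose
$w_1,\ldots,w_j$ whose images form a basis of $\operatorname{im}\phi_f$. If
$\phi_{f'}(w)\notin\operatorname{im}\phi_f$ for some $f'$, then the vectors
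\[
\phi_{f+\lambda f'}(w_1),\ \ldots,\ \phi_{f+\lambda f'}(w_j),\ \phi_{f'}(w)
\]
are independent for $\lambda=0$, and hence for some $\lambda\ne0$ in the infinite
field $K'$. As $\phi_{f+\lambda f'}(w)=\lambda\phi_{f'}(w)$, this contradicts
maximality. Therefore $wK'\mathcal B_s\subseteq S+fK'E$. But the left side has
dimension $|\mathcal B_s|$, and the right side has dimension at most
$\dim S+\rho-1$. This proves the claim.

Applying the claim repeatedly, we find $\lfloor|\mathcal B_s|/\rho\rfloor$ nonzero
elements $f_i\in K'\mathcal B_s$ for which the sum $\sum_if_iK'E$ is direct. After
clearing denominators they lie in $K[x]$. The sum is contained in
$K'\mathcal B_{s+\kappa}$ for a constant $\kappa$ depending only on $n$. Its
codimension there is less than
\[
|\mathcal B_{s+\kappa}|-|\mathcal B_s|+\rho=o(s^{n-2})\qquad(s\to\infty).
\]
Let $\Phi$ consist of the $f_i$ and of elements of $\mathcal B_{s+\kappa}$ that
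form a basis of a complement. For large $s$ it has the required size. Since
$1\in E$, we have $\mathcal B_s\subseteq K'\Phi E$. Take for $\delta$ a common
denominator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}, upper bound]
Fix $\epsilon$, and fix $s,\delta,\Phi$ as in Lemma~\ref{lm:Fill}. Implied
constants may depend on these and on $n$, and $d\to\infty$.

\emph{Covering $\delta F_d$.} Express the elements of $\delta\mathcal B_s$ as
$R$-linear combinations of elements of $\Phi E$, and let $e$ bound the degrees of
the coefficients. For a positive integer $m$ define the lists
\begin{align*}
\Sigma&:=\Phi\cdot\{z^{2j}y^{s\gamma}\mid j<m\text{ and all }\gamma_i<m\},\\
\Gamma&:=\{q^iz^{2mj}y^{sm\gamma}\mid2i+2mj+sm|\gamma|\le d+e\},
\end{align*}
of lengths $\sigma$ and $\tau$. The basis \eqref{eq:Basis} and division of
exponents with remainder give $\delta F_d\subseteq E\,\Sigma\,\Gamma$. In other
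words,
\begin{equation}\label{eq:Cover}
\delta F_d\subseteq F_1(U_1\cup U_2)V_1+F_1U_1V_2,
\end{equation}
where
\[
U_1:=\{1,z\}G_1\Sigma,\quad U_2:=G_2\Sigma,\quad
V_1:=\{1,x_1\}H_1\Gamma,\quad V_2:=\{x_1x_3\}H_2\Gamma.
\]
We have $\sigma=|\Phi|m^{n-1}$. For $m=o(d)$, counting lattice points in a simplex
gives
\begin{equation}\label{eq:Tau}
\tau\sim\frac{D}{4s^{n-2}m^{n-1}}.
\end{equation}
Choose $m\sim Cd^{n/(2n-2)}$, with the constant $C$ such that
$\tau\sim(n-1)\sigma$. Then $m\to\infty$, and $m=o(d)$ because $n\ge3$. Moreover
$\sigma$ has order $d^{n/2}$, and
\begin{equation}\label{eq:Sigma}
(n-1)\sigma^2\sim\sigma\tau\le(1+\epsilon+o(1))\,D/\rho.
\end{equation}

\emph{Connecting the lists.} Start with a fixed connected list containing
$(G_1\cup G_2)\Phi$. With $O(m^{n-2})$ further entries we reach the products of
these elements with all $y^\gamma$, $\gamma_i<sm$. Repeated multiplication by $z$
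then gives a connected list $U$ that contains $U_1$, $zU_1$ and the members of
$U_2$ with $j=0$, and
\[
|U|\le2|G_1|\sigma+O(m^{n-2})=2|G_1|\sigma+o(\sigma).
\]
Let $u_1,\ldots,u_k$ be the other members of $U_2$, ordered by increasing $j$.
Each is $z^2$ times a member of $U$ or an earlier $u_i$, and
$k\sim|G_2|\sigma=2(n-1)\sigma$.

The list $H_1\Gamma$ has $O((d/m)^{n-1})$ members with $i=0$. Each is reached from
$1$ or from an earlier one by $O(m)$ multiplications by variables. This takes
$O(\tau m/d)=o(\tau)$ entries in all. From such a member $v$ we pass to $x_1v$,
then to $qv=x_1\cdot x_1v+x_3\cdot v$, and so on. Thus $V_1$ lies in a connected
list $V$ with
\[
|V|\le2|H_1|\tau+o(\tau).
\]

\emph{Sharing entries.} Order $V_2=(v_1,\ldots,v_l)$ by increasing degree. Then
$v_i\in x_3V_1\subseteq F_1V$ and $l=2\tau\sim k$. All $u_i$ have degree $O(m)$,
and \eqref{eq:Tau} remains true when the degree bound in $\Gamma$ is lowered by
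$O(m)$. So we can choose $h\le\min(k,l)$ with $l-h=o(\sigma)$ and
$\deg(v_iu_i)\le d$ for all $i\le h$. The polynomial $f_0$ of
Proposition~\ref{prop:Share} then lies in $F_d$.

Divide by $\delta$ with respect to a graded monomial order. This writes
$p_{n,d}-f_0=p'+p''$, with $p'$ and $p''$ affine-linear in $c$. As polynomials in
$c$, the part $p'$ has coefficients in $\delta F_d$, and $p''$ has coefficients in
the span of the monomials $x^\alpha$ with $|\alpha|\le d$ and
$\min_i\alpha_i<\deg\delta$. By \eqref{eq:Cover} and
Proposition~\ref{prop:Share}, $f_0+p'$ is an output of a program of length at most
\[
2\bigl(|G_1|+|G_2|+(n-1)|H_1|\bigr)\sigma+o(\sigma)=2(\theta-1)\sigma+o(\sigma).
\]

\emph{The remainder.} In the $n-1$ variables other than $x_i$ there are two
connected lists of length $O(d^{(n-1)/2})$ whose products span all polynomials of
degree at most $d$. For $n\ge4$ they are given by the sets $A$ and $Q$ of
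Section~\ref{sec:First}, and for $n=3$ by the powers of the two variables.
Multiply one list by $\{1,x_i,\ldots,x_i^{\deg\delta}\}$, apply
Lemma~\ref{lm:Program}(2), and concatenate over $i$. This shows that $p''$ is an
output of a program of length $O(d^{(n-1)/2})=o(\sigma)$.

Lemma~\ref{lm:Program}(1) now gives $N^*(n,d)\le(2+o(1))(\theta-1)\sigma$. By
\eqref{eq:Sigma} and Lemma~\ref{lm:Rank},
\[
N^*(n,d)^2\le(1+\epsilon+o(1))\,\frac{4D}{n-1}\Bigl(1-\frac1\theta\Bigr).
\]
Since $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

\section{Small $n$ or $d$}\label{sec:Small}

The upper bounds in Theorem~\ref{thm:Small} come from \eqref{eq:Standard}. For
$n=2$ take the powers of $x_1$ and of $x_2$ up to degree $d-1$. For fixed $d$,
including $d=2$, take $V=F_k$ and $W=F_{d-1-k}$ with $k=\lfloor d/2\rfloor$. The
next three propositions give the lower bounds.

The first also answers, for $n=2$, the question in \cite[\S9]{B} whether rational
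dependence on $c$ can help. Its proof is Sheshadri's kernel-degree argument
\cite{Sheshadri}, which he combines with factoriality to bound the determinantal
complexity of certain complex forms. We only need to run it over the field $K(c)$,
and give the details for that setting.

\begin{prop}
Let $d\ge1$, and let $M$ be an $N\times N$ matrix of affine-linear forms in
$x_1,x_2$ over $K(c)$ with $\det M=p_{2,d}$. Then $N\ge2d-1$.
\end{prop}

\begin{proof}
Homogenise with a variable $x_0$, so that $\det M=x_0^{N-d}P$ with $P$ the generic
ternary form of degree $d$. Both $P$ and $P|_{x_0=0}$ are irreducible, being linear
in $c$ with coprime coefficients. So $K[c,x_0,x_1,x_2]/(P)$ is a domain in which
$x_0$ is prime. After inverting $x_0$ we can solve for $c_{00}$ and obtain a
localised polynomial ring. By Nagata's criterion the domain is factorial. Hence so
is its localisation $S:=K(c)[x_0,x_1,x_2]/(P)$.

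Over $S$ the adjugate of $M$ is nonzero, since otherwise $P^N$ would divide
$\det\adj M=(\det M)^{N-1}$. So $\adj M=uv^T$ with $Mu=0$ and $v^TM=0$ over $S$.
As $S$ is a graded domain, $u$ and $v$ are homogeneous, and $\deg u+\deg v=N-1$.
Lift $u$ to a vector $\tilde u$ of forms of the same degree. Then $M\tilde u$ is
divisible by $P$, and it is nonzero because $\det M\ne0$. Hence $\deg u\ge d-1$.
Likewise $\deg v\ge d-1$.
\end{proof}

\begin{prop}
For $d\ge2$ we have $N^*(n,d)\ge n+1$.
\end{prop}

\begin{proof}
Setting $x=0$ in Lemma~\ref{lm:Kernel} shows that $M_0(0)$ has rank $N-1$. After
constant row and column operations, which only rescale the determinant,
\[
M_0=\begin{bmatrix}\ell&r^T\\s&I+Q\end{bmatrix}
\]
with $\ell,r,s,Q$ homogeneous linear in $x$. The terms of degree one and two in
$\det M_0=0$ give $\ell=0$ and $r^Ts=0$. So the image of
$\xi\mapsto(r(\xi),s(\xi))$ is totally isotropic for the hyperbolic quadratic form
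on $K^{2N-2}$, and has dimension at most $N-1$.

If $N\le n$, there is therefore a $\xi\ne0$ with $r(\xi)=s(\xi)=0$. On the line
$x=t\xi$, the only nonzero entry of $\adj M_0$ is $g:=\det(I+tQ(\xi))$. By
Lemma~\ref{lm:Kernel} the restriction of $F_d$ to this line lies in
$\langle g,tg\rangle$. But that restriction has dimension $d+1\ge3$.
\end{proof}

The last bound cuts each product at its middle degree, a standard device for
branching programs; see for instance \cite{GGIL}.

\begin{prop}
For $n,d\ge1$ we have
$N^*(n,d)\ge\frac12\binom{n+d-1}{d}\big/\binom{n+\lceil d/2\rceil}{n}$. For fixed
$d$ this is of order $n^{\lfloor d/2\rfloor}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:Kernel}, every form of degree $d$ is a sum of terms $\ell fg$ of
degree $d$. Here $\ell$ is a form of degree at most one, and $f,g$ are homogeneous
components of entries of $u,v$. Since $\deg f+\deg g\ge d-1$, one of $f,g$ has a
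degree $i$ with $\lfloor d/2\rfloor\le i\le d$. There are at most $2N$ components
of each degree $i$, and their cofactors are forms of degree $d-i$. Summing over $i$
gives $\binom{n+d-1}{d}\le2N\dim F_{\lceil d/2\rceil}$.
\end{proof}

\section{Outlook}\label{sec:Outlook}

Our results for fixed $n\ge3$ can be summarised by the ratio $4D/N^2$, the number
of coefficients stored per entry of a quarter of the matrix. As $d\to\infty$, its
optimal value
\begin{itemize}
\item tends to $1$ for unmixed representations;
\item tends to $n-1$ for compression spaces;
\item has all its limit points between $n-1+\frac1{4n}$ and $n+1$ in general.
\end{itemize}

Three questions remain. First, does $N^*(n,d)/d^{n/2}$ converge for $n\ge3$, and to
what? The compression constant is the natural candidate, and it is ruled out by
Theorem~\ref{thm:Main}. We do not claim that the pattern of
Section~\ref{sec:Second} is optimal.

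Second, how slowly may $d$ grow with $n$ if $N^*(n,d)\sim2\sqrt{D/n}$ is to hold?
The condition $d\ge n^9$ comes from crude estimates. Some condition is needed, since
by Theorem~\ref{thm:Small} the formula fails for every fixed even $d$.

Finally, Proposition~\ref{prop:Block} uses that $M$ is affine-linear in $c$, whereas
the weaker lower bound of \cite{B} allows polynomial dependence. Does polynomial
dependence lower the leading constant for $n\ge3$?

\end{document}
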